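\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\true}{u^{\dag}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\Rl}{R_{\rm lin}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\V}{\mathsf{V}}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Universal Optimality Of Filter Based Methods\\For Statistical Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear inverse problem can be solved by running the Kalman filter or 3DVAR on an artificial dynamical system whose state is constant. Known optimality results for such filters either tie the forward operator to the smoothness of the solution, through commutativity or a link condition, or redesign the initial covariance for each noise level. We show that neither is needed.

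For every compact injective operator and every compact set of solutions we construct one initial covariance with which the Kalman filter attains the minimax risk of linear estimators, up to a universal constant, at every step and for every noise variance. The variance reported by the filter has the same order and yields honest credible balls. On ellipsoids the filter is minimax among all estimators, and the risk is given by a noncommutative version of Pinsker's formula. We also show that any linear regularization method is matched by a single Kalman filter, simultaneously at all solutions where the method converges at least at a prescribed algebraic rate. The results extend to 3DVAR. They rest on a new approximation theorem: every sequence of linear estimators is dominated by least squares on nested subspaces.
\end{abstract}

\section{Introduction}\label{se_intro}

Kalman-type filters are widely used to solve inverse problems, notably in subsurface flow \cite{ILS}. They process data recursively and they report a variance along with each estimate. On the other hand they form a rigid class of methods, since the initial covariance determines everything that follows. This paper asks how much accuracy is lost through that rigidity. For linear problems the answer is a universal constant factor.

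We study the problem
\begin{equation}\label{eq:base}
y=A\true+\eta,\qquad \eta\sim\N(0,\gamma^2I),
\end{equation}
with $A$ a compact operator between Hilbert spaces $X$ and $Y$, in the framework of Iglesias, Lin, Lu and Stuart \cite{ILLS}. In {\bf Data Model 1} we receive independent copies $y_1,y_2,\dots$ of $y$. In {\bf Data Model 2} there is only one observation, and $y_n\equiv y$. In both cases a filter is applied to the artificial system
\begin{equation}\label{eq:dynamic}
u_n=u_{n-1},\qquad y_n=Au_n+\eta_n .
\end{equation}

The paper \cite{ILLS} asks whether filters automatically exploit the information in repeated observations, and how they are related to regularization methods. It proves convergence rates under a link condition $\|Ax\|\asymp\|\Sigma^{a/2}x\|$, where $\Sigma$ also defines the smoothness of $\true$. It reaches the minimax rate when, in addition, $\Sigma$ and $A^*A$ commute and have algebraically decaying eigenvalues. The initial covariance is in general rescaled according to the final number of steps.

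Other work falls into two groups. In the first, a Gaussian prior is shown to be rate optimal under structural assumptions: commutativity in \cite{KVZ}, and link conditions of various kinds in \cite{ALS,Mathe,GVY,AM}. Under such assumptions a fixed prior of the right smoothness can be optimal at all noise levels \cite{KVZ,GVY}. In the second group $A$ is arbitrary but the noise level is fixed. Juditsky and Nemirovski \cite{JN} show that linear estimators are optimal up to a logarithm on a large class of convex sets. Pathak, Wainwright and Xiao \cite{PWX} show that a ridge estimator is within a factor $4$ of minimax on any finite-dimensional ellipsoid. Admissible linear estimators at a fixed noise level have long been described through Gaussian priors and their limits \cite{Cohen,LaMotte,Mandelbaum}. The estimators in this second group have to be recomputed whenever the noise level changes, so they do not define a filter.

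The obstacle to joining the two groups is the following. A Kalman filter for \eqref{eq:dynamic} acts diagonally in one orthogonal decomposition of $Y$, the same for all $n$. Without commutativity, the optimal estimators for two noise levels need not share such a decomposition. Nor can one simply add up the corresponding priors, because the bias is not monotone in the prior covariance.

We remove this obstacle and obtain the following results for every compact injective $A$.
\begin{itemize}
\item For every compact set $\U\subset X$, one initial covariance makes the Kalman filter minimax among linear estimators, up to a universal constant, for all $n$ and $\gamma$. Its credible balls are honest and of optimal size (Theorem \ref{thm:any}).
\item If $\U$ is an ellipsoid, the filter is minimax among all estimators, and an explicit spectral formula gives the risk (Theorem \ref{thm:ell}).
\item For every linear regularization method and every $\delta>0$, one Kalman filter inherits all convergence rates of the method between $n^{-\delta}$ and $n^{-1}$, at every solution (Theorem \ref{thm:dom}). Thus filters are more than examples of linear regularization methods: in this sense they exhaust them.
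\end{itemize}
The first result covers all degrees of ill-posedness, including logarithmic rates.

Section \ref{se_filters} defines the filters and the benchmarks with which we compare them. Section \ref{se_prop} lists the assumptions and states the approximation theorem on which the paper rests. The Kalman filter is treated in Section \ref{se_kalman} and 3DVAR in Section \ref{se_3dvar}. Section \ref{se_ill} contains illustrations and Section \ref{se_conc} concludes. The longer proofs are in the Appendix.

\section{Filters For The Artificial Dynamics}\label{se_filters}

\subsection{Filter Definitions}

Let $\Sigma_0$ be a nonnegative trace class operator on $X$ and let $\alpha>0$. The Kalman filter starts from $m_0=0$ and $C_0=\frac{\gamma^2}{\alpha}\Sigma_0$, and is given by
\begin{equation}\label{eq:KF}
\begin{aligned}
K_n&=C_{n-1}A^*(AC_{n-1}A^*+\gamma^2I)^{-1},\\
m_n&=m_{n-1}+K_n(y_n-Am_{n-1}),\\
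C_n&=(I-K_nA)C_{n-1}.
\end{aligned}
\end{equation}
In Data Model 1, $\N(m_n,C_n)$ is the posterior for the prior $\N(0,C_0)$. The 3DVAR filter keeps the first gain $\mathcal K=K_1=\Sigma_0A^*(A\Sigma_0A^*+\alpha I)^{-1}$ for ever:
\begin{equation}\label{eq:3DVAR}
\zeta_0=0,\qquad \zeta_n=\zeta_{n-1}+\mathcal K(y_n-A\zeta_{n-1}).
\end{equation}
We write $\bar\zeta_n=\frac1n\sum_{j=1}^n\zeta_j$ and $\bar y_n=\frac1n\sum_{j=1}^ny_j$.

White noise is interpreted in the usual weak sense. If $L:Y\to X$ is Hilbert--Schmidt, then $L\eta$ is a Gaussian element of $X$ and $\E\|L\eta\|^2=\gamma^2\hs{L}^2$.

\subsection{Benchmarks For Filters}

Let $\U\subset X$ be a set of possible solutions. Consider one observation $y=Au+t^{-1/2}\xi$, with $\xi\sim\N(0,I)$ and precision $t>0$. The {\em minimax risk} and the {\em linear minimax risk} are
\begin{align*}
R(t)&=\inf_{\hat u}\sup_{u\in\U}\E\|\hat u(y)-u\|^2,\\
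\Rl(t)&=\inf_{L}\sup_{u\in\U}\Bigl\{\|u-LAu\|^2+\frac1t\hs{L}^2\Bigr\}.
\end{align*}
Here $\hat u$ ranges over all measurable estimators and $L$ over all Hilbert--Schmidt operators. Clearly $R\le\Rl$, and $\Rl$ is nonincreasing.

Data Model 2 corresponds to $t=\gamma^{-2}$. After $n$ steps, Data Model 1 corresponds to $t=n/\gamma^2$. Indeed $\bar y_n$ is sufficient, and a linear estimator $\sum_jL_jy_j$ has the same bias as $(\sum_jL_j)\bar y_n$ and at least its variance. Both benchmarks allow an estimator designed for the particular value of $t$.

\section{Main Assumptions and General Properties of Filters}\label{se_prop}

\subsection{Assumptions}

Throughout, $C$ denotes a universal constant. It does not depend on $A$, $\U$, $\gamma$, $\alpha$ or $n$. The first assumption is in force everywhere.

\begin{assumption}\label{as1}
$X$ and $Y$ are separable real Hilbert spaces, and $A:X\to Y$ is compact and injective.
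\end{assumption}

\begin{assumption}\label{as2}
The set $\U\subset X$ is compact and contains a nonzero element.
\end{assumption}

The next assumption is a special case of Assumption \ref{as2}. It covers Sobolev balls and the usual source conditions.

\begin{assumption}\label{as3}
$\U=\{Sz:\|z\|\le1\}$ for a nonzero compact operator $S$ on $X$.
\end{assumption}

No relation between $A$ and $\U$ is assumed.

\subsection{Filter Properties}

The {\em least squares map} of a finite-dimensional subspace $X'\subset X$ is the operator $G:Y\to X$ given by $Gy={\rm argmin}_{v\in X'}\|y-Av\|$. Equivalently, $AG$ is the orthogonal projection onto $AX'$.

Let $X_0\subset X_1\subset\cdots$ be finite-dimensional subspaces with least squares maps $G_k$. Put
\[
G_{-1}=0,\qquad \Delta_k=G_k-G_{k-1},\qquad E_k=A\Delta_k,\qquad H_k=\hs{G_k}^2 .
\]
The $E_k$ are mutually orthogonal projections in $Y$. Since $A$ is injective, $\Delta_kE_k=\Delta_k$ and $\Delta_kE_l=0$ for $l\ne k$. In particular $\hs{\Delta_k}^2=H_k-H_{k-1}$.

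A {\em ladder} is such a sequence of subspaces together with numbers $0<t_0\le t_1\le\cdots$ for which $\sum_k\hs{\Delta_k}^2/t_k<\infty$. It defines the trace class operator
\begin{equation}\label{eq:prior}
\Sigma_0=\sum_{k\ge0}t_k^{-1}\Delta_k\Delta_k^* .
\end{equation}
One may think of $t_k$ as the precision at which level $k$ is switched on. From $\Delta_k\Delta_k^*A^*=\Delta_k$ and $\Delta_kA\Delta_l=\Delta_kE_l$, induction on $n$ in \eqref{eq:KF} gives
\begin{equation}\label{eq:explicit}
K_n=\sum_k\frac{\Delta_k}{n+\alpha t_k},\qquad
C_n=\gamma^2\sum_k\frac{\Delta_k\Delta_k^*}{n+\alpha t_k},\qquad
m_n=\sum_k\frac{n\,\Delta_k\bar y_n}{n+\alpha t_k}.
\end{equation}
All errors will be controlled by the two quantities
\[
\B(u,t)=\sum_k\frac{t_k}{t+t_k}\|\Delta_kAu\|,\qquad
\V(t)=\sum_k\frac{\hs{\Delta_k}^2}{t+t_k}.
\]

\begin{lem}[Bias and variance]\label{lem:bv}
Let $\Sigma_0$ be given by a ladder, and suppose that $G_kA\true\to\true$. Put $t=n/\alpha$, $\B=\B(\true,t)$ and $\V=\V(t)$. Then $\tr(C_n)=\frac{\gamma^2}{\alpha}\V$, and the following hold.
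\begin{description}
\item[(i)] In Data Model 1, $\|\E m_n-\true\|\le\B$ and $\E\|m_n-\E m_n\|^2\le\tr(C_n)$. Moreover $\E\|\bar\zeta_n-\true\|^2\le4\B^2+2\frac{\gamma^2}{\alpha}\V$.
\item[(ii)] In Data Model 2, both $\E\|m_n-\true\|^2$ and $\E\|\zeta_n-\true\|^2$ are at most $\B^2+2\gamma^2t\,\V$.
\end{description}
\end{lem}

It remains to find good ladders. Least squares on badly chosen subspaces can diverge even for exact data \cite{Seidman}. The next result is the core of the paper. It says that on well chosen subspaces least squares competes with any sequence of linear estimators.

\begin{proposition}[Nested least squares]\label{prop:nest}
Let $L_0,L_1,\dots$ be Hilbert--Schmidt operators from $Y$ to $X$. There are finite-dimensional subspaces $X_0\subset X_1\subset\cdots$ whose least squares maps satisfy, for all $k\ge0$ and all $u\in X$,
\begin{align}
\|u-G_kAu\|&\le13\sum_{j\ge k}8^{j-k}\|u-L_jAu\|,\label{eq:nestb}\\
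\hs{G_k}^2&\le11\sum_{j\le k}4^{j-k}\hs{L_j}^2.\label{eq:nestv}
\end{align}
\end{proposition}

The factors $8^{j-k}$ will be harmless, because we apply the proposition to estimators whose bias bounds decrease by a factor of at least $16$ from one level to the next.

\section{Analysis of the Kalman Filter}\label{se_kalman}

\subsection{Kalman Filter and Data Model 1}

In this subsection we take $\alpha=\gamma^2$, so that $C_0=\Sigma_0$.

\begin{thm}\label{thm:any}
Let Assumptions \ref{as1} and \ref{as2} hold. There is a trace class covariance $\Sigma_0$, depending only on $A$ and $\U$, such that in Data Model 1
\begin{equation}\label{eq:any}
\sup_{\true\in\U}\E\|m_n-\true\|^2\le2\,\tr(C_n)\le C\,\Rl(n/\gamma^2)
\end{equation}
for all $n\ge1$ and all $\gamma>0$. Furthermore, for $0<p<1$ the ball with centre $m_n$ and radius
\[
\Bigl(2+\sqrt{2\ln(1/p)}\Bigr)\sqrt{\tr(C_n)}
\]
has posterior probability at least $1-p$, and for every $\true\in\U$ it contains $\true$ with probability at least $1-p$.
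\end{thm}

Under Assumption \ref{as3} let $B_0=AS$. The operator $W_\tau=S(I+\tau B_0^*B_0)^{-1}$ is the bias operator of ordinary Tikhonov regularization on $\U$. With $\sigma_i$ denoting singular values, define
\begin{equation}\label{eq:Phi}
N(b)=\int_0^\infty\sum_i\bigl(\sigma_i(W_\tau)^2-b^2\bigr)_+\,d\tau,\qquad
\Phi(t)=\inf_{b>0}\Bigl\{b^2+\frac{N(b)}t\Bigr\}.
\end{equation}

\begin{thm}\label{thm:ell}
Let Assumptions \ref{as1} and \ref{as3} hold. Then, for all $t>0$,
\[
\tfrac12\Phi(t)\le\Rl(t)\le\Phi(t),\qquad \pi^{-2}\Rl(t)\le R(t)\le\Rl(t).
\]
Consequently the filter of Theorem \ref{thm:any} is minimax among all estimators, up to a universal constant, at every step. Its worst-case mean squared error, $\tr(C_n)$, $R(n/\gamma^2)$ and $\Phi(n/\gamma^2)$ agree up to universal constants.
\end{thm}

We next compare the filter with a given method at each individual solution. Fix $\gamma$. A {\em linear method} is a sequence of estimators $L_n\bar y_n$, $n\ge1$, with arbitrary Hilbert--Schmidt operators $L_n$. Its mean squared error at $u$ is
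\[
\rho_n(u)=\|u-L_nAu\|^2+\frac{\gamma^2}n\hs{L_n}^2 .
\]
For $0<\delta<1$ define the envelope
\[
\rho_n^*(u)=\sup_{m\ge1}\ \min\Bigl\{\frac mn,\Bigl(\frac mn\Bigr)^{\delta}\Bigr\}\,\rho_m(u).
\]
If $\rho_m(u)\le Mm^{-r}$ for all $m$, with $\delta\le r\le1$, then also $\rho_n^*(u)\le Mn^{-r}$. We assume that $\rho_1^*(0)<\infty$, since otherwise the envelope is infinite everywhere.

\begin{thm}\label{thm:dom}
Let Assumption \ref{as1} hold. For every linear method and every $0<\delta<1$ with $\rho_1^*(0)<\infty$ there is a trace class covariance $\Sigma_0$ such that in Data Model 1
\begin{equation}\label{eq:dom}
\E\|m_n-\true\|^2+\tr(C_n)\le C_\delta\Bigl(\rho_n^*(\true)+\frac{\|\true\|^2}{n^2}\Bigr)
\end{equation}
for all $\true\in X$ and all $n\ge1$. The constant $C_\delta$ depends only on $\delta$.
\end{thm}

\begin{remark}\rm
\begin{itemize}
\item[(i)] In Theorem \ref{thm:any} the filter needs no stopping time and no rescaling. The mean square distance from a posterior sample to $\true$ is $\E\|m_n-\true\|^2+\tr(C_n)$, so the whole posterior contracts at the stated rate.
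\item[(ii)] Suppose that $S$ and $A^*A$ are diagonal in one orthonormal basis, with entries $s_i>0$ and $\kappa_i^2$. Integration gives $N(b)=\sum_i\kappa_i^{-2}(1-b/s_i)_+^2$. Then $\Phi$ is exactly Pinsker's expression for the linear minimax risk \cite{Pinsker}.
\item[(iii)] The comparison between $R$ and $\Rl$ in Theorem \ref{thm:ell} is in substance that of \cite{PWX}. We include a short proof because we need it for Gaussian white noise in infinite dimensions. What is new in that theorem is formula \eqref{eq:Phi} and the optimality of one filter at all steps. For general $\U$ one cannot replace $\Rl$ by $R$ in \eqref{eq:any}, since nonlinear estimators can have better rates than linear ones \cite{DJ}.
\item[(iv)] Theorem \ref{thm:dom} applies to Landweber iteration, Tikhonov regularization with any quadratic penalty, Galerkin methods, mollification and linear wavelet methods, with any a priori parameter choice giving finite variance. It supplies each of them with a Gaussian prior that achieves the same algebraic rates. \hfill$\diamondsuit$
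\end{itemize}
\end{remark}

Theorems \ref{thm:any} and \ref{thm:dom} come from the following two consequences of Proposition \ref{prop:nest}. They are proved in the Appendix, as is Theorem \ref{thm:ell}.

\begin{lem}[Ladder for a set]\label{lem:set}
Under Assumptions \ref{as1} and \ref{as2} there is a ladder such that, for all $u\in\U$ and $t>0$, we have $G_kAu\to u$ and
\[
\B(u,t)^2\le\V(t)\le C\,\Rl(t).
\]
\end{lem}

\begin{lem}[Ladder for a method]\label{lem:method}
In the setting of Theorem \ref{thm:dom} there is a ladder such that, for all $n\ge1$ and all $u$ with $\rho_n^*(u)<\infty$, we have $G_kAu\to u$ and
\[
\B(u,n/\gamma^2)\le\frac{\|u\|}n+C_\delta\sqrt{\rho_n^*(u)},\qquad \V(n/\gamma^2)\le C\rho_n^*(u).
\]
\end{lem}

\noindent{\it Proof of Theorems \ref{thm:any} and \ref{thm:dom}.}
Define $\Sigma_0$ by \eqref{eq:prior}. Since $\alpha=\gamma^2$, we have $\tr(C_n)=\V(n/\gamma^2)$. Lemma \ref{lem:bv}(i) with Lemma \ref{lem:set} gives \eqref{eq:any}, and with Lemma \ref{lem:method} it gives \eqref{eq:dom}.

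For the credible ball, let $Z$ be a centred Gaussian element of $X$ with $\E\|Z\|^2\le v$. By Gaussian concentration, $\|Z\|\le(1+\sqrt{2\ln(1/p)})\sqrt v$ with probability at least $1-p$. Apply this with $v=\tr(C_n)$, first to $Z\sim\N(0,C_n)$ and then to $Z=m_n-\E m_n$. In the second case add the bias, which is at most $\sqrt v$.\hfill$\Box$

\subsection{Kalman Filter and Data Model 2}

When one observation is reused the iteration has to be stopped. The same operator $\Sigma_0$ serves for all noise levels.

\begin{thm}\label{thm:dm2}
Let Assumptions \ref{as1} and \ref{as2} hold, and let $\Sigma_0$ be as in Theorem \ref{thm:any}. In Data Model 2, for all $\alpha,\gamma>0$ and $n\ge1$,
\[
\sup_{\true\in\U}\E\|m_n-\true\|^2\le C\Bigl(1+\frac{\gamma^2n}{\alpha}\Bigr)\Rl(n/\alpha).
\]
If $\alpha\ge\gamma^2$ and the iteration is stopped at $n=\lceil\alpha/\gamma^2\rceil$, the error is at most $C\,\Rl(\gamma^{-2})$.
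\end{thm}

\noindent{\it Proof.} Combine Lemma \ref{lem:bv}(ii) with Lemma \ref{lem:set}. At the stopping index $\gamma^{-2}\le n/\alpha\le2\gamma^{-2}$, and $\Rl$ is nonincreasing.\hfill$\Box$

\section{Analysis of 3DVAR}\label{se_3dvar}

In Data Model 1 a fixed gain keeps injecting noise, and the bounds of \cite{ILLS} for $\zeta_n$ do not tend to zero when $\alpha$ is fixed. Jones and Simpson \cite{JS} showed that averaging the iterates restores convergence. With the covariances constructed above it gives optimality.

\begin{thm}\label{thm:3dvar}
Let Assumptions \ref{as1} and \ref{as2} hold, and let $\Sigma_0$ be as in Theorem \ref{thm:any}. In Data Model 1 with $\alpha=\gamma^2$,
\[
\sup_{\true\in\U}\E\|\bar\zeta_n-\true\|^2\le C\,\Rl(n/\gamma^2)\qquad\text{for all }n\ge1 .
\]
In Data Model 2, Theorem \ref{thm:dm2} holds with $\zeta_n$ in place of $m_n$. If instead $\Sigma_0$ is as in Theorem \ref{thm:dom} and $\alpha=\gamma^2$, then in Data Model 1 $\E\|\bar\zeta_n-\true\|^2$ is bounded by the right-hand side of \eqref{eq:dom}, with a larger $C_\delta$.
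\end{thm}

\noindent{\it Proof.} Insert Lemma \ref{lem:set} or Lemma \ref{lem:method} into the bounds for $\bar\zeta_n$ and $\zeta_n$ in Lemma \ref{lem:bv}.\hfill$\Box$

\medskip
Under Assumption \ref{as3}, $\Rl$ may be replaced by $R$ in Theorems \ref{thm:dm2} and \ref{thm:3dvar}. Thus updating the covariance can improve the worst-case error by at most a constant factor.

\section{Illustrations}\label{se_ill}

\subsection{Problems With a Link Condition}

Suppose that $c^{-1}\|\Sigma^{a/2}x\|\le\|Ax\|\le c\|\Sigma^{a/2}x\|$, that $\Sigma$ has eigenvalues $i^{-1-2\epsilon}$, and that $S=\Sigma^{s/2}$. Each of $A$ and $\Sigma^{a/2}$ is obtained from the other by multiplying on the left with an operator of norm at most $c$. Hence their linear minimax risks agree within a factor $c^2$. Put $2p=a(1+2\epsilon)$ and $2\beta=s(1+2\epsilon)$. The diagonal formula for $N(b)$ gives $\Rl(t)\asymp t^{-2\beta/(1+2\beta+2p)}$ for large $t$. One fixed filter therefore attains this rate, for every $s>0$ and without commutativity. In the noncommuting case \cite{ILLS} obtains the slower rate $n^{-s/(s+a+1)}$, for $s\le a+2$ and with $\alpha$ tuned to the final step.

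\subsection{Problems Without a Link Condition}

The theorems apply unchanged to, say, the limited-angle Radon transform on a bounded domain, with $\U$ a Sobolev ball. In general the optimal covariance cannot be taken diagonal in the singular vectors of $A$, as the following example shows.

Let $X=Y$ have the orthonormal basis $\{e_i,f_i:i\ge1\}$, and set
\[
Ae_i=\frac{e_i}{i},\qquad Af_i=\exp(-i)f_i,\qquad
\U=\Bigl\{\sum_i\frac{z_i}{i}(e_i+f_i):\sum_iz_i^2\le1\Bigr\}.
\]
The estimator $\sum_{i\le d}i\langle y,e_i\rangle(e_i+f_i)$ has risk at most $2d^{-2}+2d^3/t$. Hence the filter of Theorem \ref{thm:any} converges at least at the rate $t^{-2/5}$. A linear estimator that is diagonal in the singular vectors has risk at least $(i^2+t\exp(-2i))^{-1}$ at $u=(e_i+f_i)/i$. Taking $i=\lceil\frac12\ln t\rceil$ shows that it cannot beat the rate $(\ln t)^{-2}$, however it is tuned.

\section{Conclusions}\label{se_conc}

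\begin{itemize}
\item For every compact injective operator and every compact set of solutions, a single Kalman filter is as accurate as the best linear estimator at every sample size, up to a universal constant. On ellipsoids it is as accurate as the best estimator of any kind. Its covariance gives valid error bounds of the optimal size.
\item The same operator $\Sigma_0$ makes averaged 3DVAR optimal for repeated data. It makes both filters optimal for a single observation when they are stopped according to the noise level.
\item The algebraic convergence rates of any linear method are reproduced by a Kalman filter, solution by solution. We do not know whether Theorem \ref{thm:dom} remains true for $\delta=0$. Slower rates are covered, one set at a time, by Theorem \ref{thm:any}.
\item The covariance depends on $A$ and on the set or method, so the results do not assert that a standard prior is always optimal. We have not optimized the constants, and the proof gives a value of order $10^8$ in \eqref{eq:any}. Nonlinear and time-dependent forward maps are not treated.
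\end{itemize}

\appendix
\section*{Appendix}

\noindent{\it Proof of Lemma \ref{lem:bv}.}
The formula for $\tr(C_n)$ follows from \eqref{eq:explicit}. Put $\lambda_k=1/(\alpha t_k)$, so that $n\lambda_k=t/t_k$ and $(I-\mathcal KA)\Delta_k=(1+\lambda_k)^{-1}\Delta_k$. Each estimator has the form $\sum_k\Delta_k\sum_{i\le n}c_{k,i}y_i$. With $r_k=1-\sum_ic_{k,i}$, the coefficients are as follows:
\begin{align*}
m_n:&\quad c_{k,i}=\frac{\lambda_k}{1+n\lambda_k},&r_k&=\frac1{1+n\lambda_k};\\
\zeta_n:&\quad c_{k,i}=\frac{\lambda_k}{(1+\lambda_k)^{n-i+1}},&r_k&=\frac1{(1+\lambda_k)^{n}}\le\frac1{1+n\lambda_k};\\
\bar\zeta_n:&\quad c_{k,i}=\frac{1-(1+\lambda_k)^{-(n-i+1)}}{n},&r_k&=\frac1n\sum_{j=1}^n\frac1{(1+\lambda_k)^{j}}\le\frac2{1+n\lambda_k}.
\end{align*}
Since $\true=\sum_k\Delta_kA\true$, the bias is $-\sum_kr_k\Delta_kA\true$. As $1/(1+n\lambda_k)=t_k/(t+t_k)$, its norm is at most $\B$ in the first two cases and $2\B$ in the third.

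The projections $E_k$ are mutually orthogonal. Hence the variance is $\gamma^2\sum_k\hs{\Delta_k}^2\sum_ic_{k,i}^2$ in Data Model 1 and $\gamma^2\sum_k\hs{\Delta_k}^2(1-r_k)^2$ in Data Model 2. For $m_n$ we have $1-r_k=t/(t+t_k)$ and
\[
\sum_ic_{k,i}^2=\frac1n\Bigl(\frac t{t+t_k}\Bigr)^2\le\frac1{\alpha(t+t_k)} .
\]
For $\zeta_n$ and $\bar\zeta_n$ use that, for $j\le n$,
\[
\bigl(1-(1+\lambda_k)^{-j}\bigr)^2\le\min\{1,n\lambda_k\}\le\frac{2t}{t+t_k}.
\]
Summing over $k$ gives the stated bounds.\hfill$\Box$

\medskip
Proposition \ref{prop:nest} is obtained by iterating the following lemma. Its proof discards a few directions each time a running sum of operators reaches a barrier. This device is in the spirit of Cuculescu's projections \cite{Cuc} and of the barrier method of \cite{BSS}.

\begin{lem}[One level]\label{lem:one}
Let $V$ be a finite-dimensional Hilbert space, and let $D$ and $L$ be linear maps from $V$ into Hilbert spaces. There is an orthogonal projection $P$ on $V$ such that, for all $v\in V$,
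\[
\|D(I-P)v\|\le2\|Dv\|,\qquad\|L(I-P)v\|\le\|Dv\|,\qquad\hs{DP}^2\le\tfrac{16}3\hs{L}^2 .
\]
\end{lem}

\noindent{\it Proof.}
We may take the target of $L$ to be finite-dimensional. For $j\in\mathbb Z$ let $V^j$ be spanned by the eigenvectors of $D^*D$ with eigenvalue in $[4^j,4^{j+1})$. Then $V$ is the orthogonal sum of $\ker D$ and the spaces $V^j$, finitely many of which are nonzero. Put $T_j=2^{-j}L|_{V^j}$.

Working downwards in $j$, we choose orthogonal projections $Q_j$ on $V^j$ such that $M_j=\sum_{i\ge j}T_iQ_iT_i^*$ and $d_j=\dim V^j-{\rm rank}\,Q_j$ satisfy
\begin{equation}\label{eq:greedy}
\|M_j\|<1,\qquad d_j\le\sum_{i\ge j}\hs{T_i}^2 .
\end{equation}
For large $j$ we have $M_j=0$. Suppose that $\|M_{j+1}\|<1$, and set $F=(I-M_{j+1})^{-1/2}T_j$. Let $Q_j$ project onto the eigenvectors of $F^*F$ with eigenvalue less than $1$. Then $\|FQ_j\|<1$, so
\[
I-M_j=(I-M_{j+1})^{1/2}(I-FQ_jF^*)(I-M_{j+1})^{1/2}
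\]
is positive definite. This is the first half of \eqref{eq:greedy}. Next, $FF^*$ has $d_j$ eigenvalues that are at least $1$. If $x$ lies in the span of the corresponding eigenvectors and $w=(I-M_{j+1})^{-1/2}x$, then
\[
\langle T_jT_j^*w,w\rangle=\|F^*x\|^2\ge\|x\|^2=\langle(I-M_{j+1})w,w\rangle .
\]
So the nonnegative operator $M_{j+1}+T_jT_j^*$ dominates the identity on a subspace of dimension $d_j$. Its trace is therefore at least $d_j$. It is also at most $\sum_{i\ge j}\hs{T_i}^2$, which proves the second half.

Extend each $Q_j$ by zero and let $P=I-\sum_jQ_j$. Let $v_j$ be the component of $v$ in $V^j$, so that $\sum_j4^j\|v_j\|^2\le\|Dv\|^2$. The spaces $DV^j$ are mutually orthogonal, and therefore
\[
\|D(I-P)v\|^2=\sum_j\|DQ_jv_j\|^2\le\sum_j4^{j+1}\|v_j\|^2\le4\|Dv\|^2 .
\]
The map $(w_j)_j\mapsto\sum_jT_jQ_jw_j$ has squared norm $\|\sum_jT_jQ_jT_j^*\|<1$. Taking $w_j=2^jv_j$ gives $\|L(I-P)v\|\le\|Dv\|$. Finally, by \eqref{eq:greedy},
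\[
\hs{DP}^2\le\sum_j4^{j+1}d_j\le\sum_i\hs{L|_{V^i}}^2\sum_{j\le i}4^{j+1-i}\le\frac{16}3\hs{L}^2 .
\]
\hfill$\Box$

\medskip
\noindent{\it Proof of Proposition \ref{prop:nest}.}
{\em Step 1: finitely many levels and dimensions.} Fix an integer $J\ge0$ and a finite-dimensional subspace $X'\subset X$. Let $V=AX'$, let $T:V\to X'$ be the inverse of $A$, and put $D_k=T-L_k|_V$. Thus $D_kAu=u-L_kAu$ for $u\in X'$.

We define subspaces $V=V_{J+1}\supset V_J\supset\dots\supset V_0$, with orthogonal projections $P_k$. Given $V_{k+1}$, apply Lemma \ref{lem:one} on $V_{k+1}$ to the maps
\[
D=D_k,\qquad L=(2^{j-k}L_j)_{0\le j\le k}:V_{k+1}\to X^{k+1},
\]
and let $V_k$ be the range of the resulting projection. Then $G_k=TP_k$ is the least squares map of $TV_k$. By the third inequality of the lemma,
\[
\hs{G_k}\le\hs{L_k}+\hs{D_kP_k}\le\Bigl(1+\frac4{\sqrt3}\Bigr)\Bigl(\sum_{j\le k}4^{j-k}\hs{L_j}^2\Bigr)^{1/2}.
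\]
Since $(1+4/\sqrt3)^2<11$, this gives \eqref{eq:nestv} for $k\le J$.

Now let $u\in X'$ and $v=Au$. For $l\le J$ put
\[
w_l=(P_{l+1}-P_l)v,\qquad x_l=\|D_lP_{l+1}v\| .
\]
The first two inequalities of the lemma, applied to $P_{l+1}v$, give $\|D_lw_l\|\le2x_l$ and $\|L_jw_l\|\le2^{l-j}x_l$ for $j\le l$. From $T=D_l+L_l$ and $D_j=T-L_j$ we deduce
\[
\|Tw_l\|\le3x_l,\qquad\|D_jw_l\|\le(3+2^{l-j})x_l\quad(j<l).
\]
Because $P_{j+1}v=v-\sum_{l>j}w_l$, it follows that
\[
x_j\le\|D_jv\|+\sum_{l=j+1}^J(3+2^{l-j})x_l .
\]
Multiply by $8^{j-k}$ and sum over $k\le j\le J$. Since $\sum_{m\ge1}(3+2^m)8^{-m}=\frac{16}{21}$, the double sum can be absorbed on the left, and
\[
\sum_{j=k}^J8^{j-k}x_j\le\frac{21}5\sum_{j=k}^J8^{j-k}\|D_jv\| .
\]
As $u-G_kAu=\sum_{l=k}^JTw_l$, we obtain
\begin{equation}\label{eq:finite}
\|u-G_kAu\|\le13\sum_{j=k}^J8^{j-k}\|u-L_jAu\|\qquad(u\in X',\ k\le J).
\end{equation}

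{\em Step 2: compactness.} Let $G^{(i)}$ be least squares maps that are bounded in Hilbert--Schmidt norm. A subsequence converges weakly in that Hilbert space to some $G$, and then $G^{(i)}y\to Gy$ weakly for each $y$. Since $A$ is compact, the orthogonal projections $AG^{(i)}$ converge strongly to $AG$. So $AG$ is an orthogonal projection. It is compact, and hence of finite rank. Thus $G$ is the least squares map of its finite-dimensional range.

Nestedness is the identity $(AG_k)(AG_{k+1})=AG_k$, which is preserved by strong limits. Upper bounds on $\hs{G_k}$ and on $\|u-G_kAu\|$ are preserved by weak lower semicontinuity.

{\em Step 3: two limits.} Keep $J$ fixed and let $X'$ run through an increasing sequence of subspaces with dense union. Step 2 yields nested least squares maps $G_0,\dots,G_J$ satisfying \eqref{eq:nestv}, and satisfying \eqref{eq:finite} on that union. Both sides of \eqref{eq:finite} are continuous in $u$, so it holds on all of $X$. Now let $J\to\infty$, and apply Step 2 again along a diagonal subsequence. This gives \eqref{eq:nestb} and \eqref{eq:nestv} for all $k$.\hfill$\Box$

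\medskip
\noindent{\it Proof of Lemma \ref{lem:set}.}
Let $\varrho=\max_{u\in\U}\|u\|$ and
\[
h(b)=\inf\Bigl\{\hs{L}^2:\ \sup_{u\in\U}\|u-LAu\|\le b\Bigr\}.
\]
The function $h$ is nonincreasing. It is finite for $b>0$, because the truncated singular value expansion converges uniformly on the compact set $\U$. It is positive for $b<\varrho$, because the supremum is at least $\varrho(1-\hs{L}\|A\|)$.

Put $b_k=16^{-k}\varrho/32$. Choose $L_k$ with $\sup_{\U}\|u-L_kAu\|\le b_k$ and $\hs{L_k}^2\le2h(b_k)$. Proposition \ref{prop:nest} gives nested subspaces with
\[
\|u-G_kAu\|\le26b_k\quad(u\in\U),\qquad H_k\le30h(b_k).
\]
In particular $G_kAu\to u$ on $\U$. Also $H_0>0$, since $26b_0<\varrho$. With $c=26\cdot17$, the triangle inequality gives $\|\Delta_kAu\|\le cb_k$ for all $k\ge0$ and $u\in\U$. Define
\[
\Lambda=10c^2,\qquad t_k=\frac{H_k}{\Lambda b_k^2},\qquad
\nu(t)=\sup_{k\ge0}\min\Bigl\{\Lambda b_k^2,\frac{H_k}t\Bigr\}.
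\]
The $t_k$ increase to infinity, and $\sum_k\hs{\Delta_k}^2/t_k\le\Lambda\sum_kb_k^2<\infty$. So we have a ladder.

Every $L$ either has worst-case bias larger than $b_k$ or has $\hs{L}^2\ge h(b_k)$. Hence $\Rl(t)\ge\min\{b_k^2,h(b_k)/t\}$ for each $k$, and
\begin{equation}\label{eq:nu1}
\nu(t)\le30\Lambda\,\Rl(t).
\end{equation}
Since the $t_j$ increase, $\V(t)\ge H_k/(t+t_k)\ge\frac12\min\{H_k/t,\Lambda b_k^2\}$ for each $k$. Thus
\begin{equation}\label{eq:nu2}
\nu(t)\le2\V(t).
\end{equation}

Let $m$ be the largest index with $t_m\le t$. If there is none, take $m=-1$ and omit all terms with index at most $m$ below. The inequalities $t_m\le t<t_{m+1}$ identify the smaller entry in the minima with indices $m$ and $m+1$. They show that
\[
H_m/t\le\nu(t),\qquad\Lambda b_{m+1}^2\le\nu(t).
\]
Therefore
\[
\V(t)\le\frac{H_m}t+\Lambda\sum_{k>m}b_k^2\le3\nu(t).
\]
With \eqref{eq:nu1} this gives $\V(t)\le90\Lambda\,\Rl(t)$.

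For the bias, the numbers $t_kb_k=H_k/(\Lambda b_k)$ grow by a factor of at least $16$ at each step. Moreover $(t_mb_m/t)^2\le t_mb_m^2/t=H_m/(\Lambda t)$. Hence, for $u\in\U$,
\[
\B(u,t)\le c\sum_{k\le m}\frac{t_kb_k}t+c\sum_{k>m}b_k
\le\frac{16c}{15}\Bigl(\frac{t_mb_m}t+b_{m+1}\Bigr)
\le\frac{32c}{15}\sqrt{\frac{\nu(t)}\Lambda}.
\]
By the choice of $\Lambda$ and \eqref{eq:nu2}, $\B(u,t)^2\le\nu(t)/2\le\V(t)$.\hfill$\Box$

\medskip
\noindent{\it Proof of Lemma \ref{lem:method}.}
Let $q$ be the least integer with $q^\delta\ge256$, and put $n_k=q^k$. Apply Proposition \ref{prop:nest} to the operators $L_{n_k}$, and set $t_k=n_k/\gamma^2$. Fix $n\ge1$ and let
\[
\omega_k=\max\{n/n_k,(n/n_k)^\delta\}.
\]
Then $\omega_k/q\le\omega_{k+1}\le\omega_k/256$, and $n_k\omega_k$ is nondecreasing in $k$. By the definition of the envelope, $\rho_{n_k}(u)\le\omega_k\rho_n^*(u)$ for every $u$.

For the variance, $\gamma^2\hs{L_{n_j}}^2=n_j\rho_{n_j}(0)\le n_j\omega_j\rho_n^*(0)$. So \eqref{eq:nestv} gives
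\[
\gamma^2H_k\le15\,n_k\omega_k\,\rho_n^*(0).
\]
With $n=1$ this shows that $\sum_kH_k/t_k<\infty$, so we have a ladder. For general $n$ let $m$ be the largest index with $n_m\le n$. Then $n_m\omega_m=n$ and $\omega_{m+1}\le1$, and hence
\[
\V(n/\gamma^2)\le\frac{\gamma^2H_m}n+\sum_{k>m}\frac{\gamma^2H_k}{n_k}
\le15\rho_n^*(0)\Bigl(1+\sum_{k>m}\omega_k\Bigr)\le31\rho_n^*(0).
\]
Since $\rho_n^*(0)\le\rho_n^*(u)$, this is the required bound.

For the bias, suppose that $\rho^*=\rho_n^*(u)$ is finite. By \eqref{eq:nestb}, $\|u-G_kAu\|\le26\sqrt{\omega_k\rho^*}$, which tends to zero. It follows that
\[
\|\Delta_0Au\|\le\|u\|+26\sqrt{\omega_0\rho^*},\qquad
\|\Delta_kAu\|\le26(1+\sqrt q)\sqrt{\omega_k\rho^*}\quad(k\ge1).
\]
The weight of level $k$ in $\B(u,n/\gamma^2)$ is $n_k/(n+n_k)\le\min\{1,n_k/n\}$. Therefore
\[
\B(u,n/\gamma^2)\le\frac{\|u\|}n+26(1+\sqrt q)\sqrt{\rho^*}\,
\Bigl(\sum_{k\le m}\Bigl(\frac{n_k}n\Bigr)^{1/2}+\sum_{k>m}\Bigl(\frac n{n_k}\Bigr)^{\delta/2}\Bigr).
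\]
Each of the two geometric sums is at most $16/15$.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:ell}.}
Under Assumption \ref{as3},
\[
\Rl(t)=\inf_L\Bigl\{\|S-LB_0\|^2+\frac1t\hs{L}^2\Bigr\}.
\]
Let $\mathcal P$ be the convex set of nonnegative finite rank operators on $X$ with trace at most $1$. For any bounded $D$ we have $\|D\|^2=\sup_{\Omega\in\mathcal P}\tr(D\Omega D^*)=\sup_{\Omega\in\mathcal P}\tr(D^*\Omega D)$.

We use Fan's minimax theorem \cite{Fan}. It states that $\min_L\sup_\Omega f=\sup_\Omega\min_Lf$ if $L$ ranges over a compact convex set, $\Omega$ ranges over a convex set, and $f$ is convex and lower semicontinuous in $L$ and concave in $\Omega$. Comparison with $L=0$ lets us restrict every infimum below to the weakly compact ball $\hs{L}^2\le t\|S\|^2$. Writing $\Omega=\sum_{i=1}^d\omega_i\,x_i\otimes x_i$ with orthonormal $x_i$ and $\omega_i>0$, we obtain the two identities
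\begin{align}
\Rl(t)&=\sup_{\Omega\in\mathcal P}\inf_L\Bigl\{\sum_i\omega_i\|(S-LB_0)^*x_i\|^2+\frac1t\hs{L}^2\Bigr\},\label{eq:dual1}\\
\Rl(t)&=\sup_{\Omega\in\mathcal P}\inf_L\Bigl\{\sum_i\omega_i\|(S-LB_0)x_i\|^2+\frac1t\hs{L}^2\Bigr\}.\label{eq:dual2}
\end{align}

{\em The bound $\Rl\le\Phi$.} In \eqref{eq:dual1} take $Ly=\sum_i\langle y,l_i\rangle x_i$, so that the problem separates in $i$. For each $i$,
\begin{align*}
\min_{l\in Y}\Bigl\{\omega_i\|S^*x_i-B_0^*l\|^2+\frac{\|l\|^2}t\Bigr\}
&=\omega_i\bigl\langle(I+t\omega_iB_0^*B_0)^{-1}S^*x_i,S^*x_i\bigr\rangle\\
&=\frac1t\int_0^{t\omega_i}\|W_\tau^*x_i\|^2\,d\tau .
\end{align*}
For any $b>0$ this is at most $\omega_ib^2+t^{-1}\int_0^\infty(\|W_\tau^*x_i\|^2-b^2)_+\,d\tau$. By orthonormality of the $x_i$,
\[
\sum_i\bigl(\|W_\tau^*x_i\|^2-b^2\bigr)_+\le\tr\bigl((W_\tau W_\tau^*-b^2I)_+\bigr)=\sum_i\bigl(\sigma_i(W_\tau)^2-b^2\bigr)_+ .
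\]
Summing over $i$ gives $\Rl(t)\le b^2+N(b)/t$.

{\em The bound $\Phi\le2\Rl$.} Fix $L$, and put $b_0=\|S-LB_0\|$ and $F_\tau=LB_0(I+\tau B_0^*B_0)^{-1}$. Then $\|W_\tau-F_\tau\|\le b_0$, so $\sigma_i(W_\tau)^2\le2\sigma_i(F_\tau)^2+2b_0^2$. By the spectral theorem, $\int_0^\infty B_0(I+\tau B_0^*B_0)^{-2}B_0^*\,d\tau$ is the orthogonal projection onto the closed range of $B_0$. Hence, for $b>\sqrt2\,b_0$,
\[
N(b)\le2\int_0^\infty\hs{F_\tau}^2\,d\tau\le2\hs{L}^2 .
\]
Thus $\Phi(t)\le2b_0^2+2\hs{L}^2/t$, and we take the infimum over $L$.

{\em The bound $\Rl\le\pi^2R$.} Fix $\Omega$ in \eqref{eq:dual2}. Identify the span of the $x_i$ with $\mathbb R^d$, and let $S_d$ and $B_d$ be the restrictions of $S$ and $B_0$ to it. The expression in braces is the Bayes risk of $Ly$ when $u=S_dz$ and $z\sim\N(0,\Omega)$. Its infimum is attained by the posterior mean and equals
\[
r(\Omega)=\tr\bigl(S_d(\Omega^{-1}+tB_d^*B_d)^{-1}S_d^*\bigr).
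\]
Now give $z$ independent coordinates with densities $\omega_i^{-1/2}\cos^2(\pi z_i/(2\sqrt{\omega_i}))$ on $|z_i|\le\sqrt{\omega_i}$. Then $\|z\|\le1$, so $S_dz\in\U$. This prior vanishes on the boundary of its support and has Fisher information matrix $\pi^2\Omega^{-1}$. The data have Fisher information matrix $tB_d^*B_d$. The multivariate van Trees inequality \cite{GL} states that the error matrix of any estimator $\hat z$ dominates the inverse of the sum of these two matrices:
\[
\E(\hat z-z)(\hat z-z)^*\ \ge\ (\pi^2\Omega^{-1}+tB_d^*B_d)^{-1}\ \ge\ \pi^{-2}(\Omega^{-1}+tB_d^*B_d)^{-1}.
\]
Projecting an estimator of $u$ onto the range of $S_d$ does not increase its error, and puts it in the form $S_d\hat z$. Hence $R(t)\ge\pi^{-2}r(\Omega)$, and the supremum over $\Omega$ gives the bound.

The last assertion of the theorem follows from \eqref{eq:any}, since the worst-case error of $m_n$ is at least $R(n/\gamma^2)$.\hfill$\Box$

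\end{document}
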